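\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent\textit{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\begin{document}
\title{Cycles with few blocks in the $qx+1$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cycles of the map that sends an odd positive integer $x$ to the odd part of $qx+1$, treating the odd multiplier $q$ as an unknown. From Ridout's theorem we deduce that only finitely many $q$ admit a non-trivial cycle of a given length. Our main theorem allows any length: for every $m$ there are, over all $q$ together, only finitely many non-trivial $m$-cycles, that is, cycles with $m$ local minima. This was known for each fixed $q$. The same holds for cycles whose exponents form at most $m$ constant blocks. The length of these cycles is effectively bounded in terms of $m$ alone, while the bound for $q$ is ineffective.
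\end{abstract}

\maketitle

\section{Introduction}

Let $q\geq 3$ and $r\geq 1$ be odd integers. A \textit{cycle} of the $qx+r$ problem is a tuple $(x_1,\ldots,x_K)$ of distinct odd positive integers such that
\begin{equation}\label{eq:cycle}
	qx_i+r=2^{a_i}x_{i+1}\qquad (i=1,\ldots,K),
\end{equation}
where $x_{K+1}=x_1$ and the \textit{exponents} $a_i$ are positive integers. We call $K$ its \textit{length}. If exactly $m$ exponents exceed $1$, one speaks of an \textit{$m$-cycle}. Then $m$ is the number of local minima of the corresponding orbit under the steps $x\mapsto (qx+r)/2$ and $x\mapsto x/2$. For $r=1$ and $q=2^a-1$ there is the \textit{trivial} cycle $(1)$.

The Collatz conjecture predicts that the $3x+1$ problem has no other cycle. Using linear forms in logarithms, Steiner \cite{Steiner1977} excluded non-trivial $1$-cycles, and Simons and de Weger \cite{SimonsDeWeger} proved that for each $m$ there are only finitely many $m$-cycles. There is no non-trivial one with $m\leq 91$ \cite{Hercher}.

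For other multipliers, a setting studied by Crandall \cite{Crandall}, non-trivial cycles do occur. With $r=1$ the known ones are
\begin{equation}\label{eq:known}
	(1,3),\ (13,33,83),\ (17,43,27)\quad\text{for } q=5,\qquad
	(27,611),\ (35,99)\quad\text{for } q=181.
\end{equation}
Steiner \cite{Steiner1981} treated $1$-cycles for $q=5$ and $q=7$, and Simons \cite{Simons} extended the theory of $m$-cycles to other fixed multipliers. The bounds in these papers depend on $q$. They leave open whether infinitely many $q$ admit a non-trivial $m$-cycle, and to our knowledge this has not been decided even for $m=1$.

We answer this question for every $m$. In Section \ref{sec:length} we deal with cycles of bounded length by means of Ridout's theorem. In Section \ref{sec:blocks} we turn to cycles of arbitrary length and state our main theorem, which implies the following: \emph{for every $m$ there are only finitely many pairs consisting of an odd $q\geq 3$ and a non-trivial $m$-cycle of the $qx+1$ problem.} The proof occupies Section \ref{sec:proof}. It rests on a lower bound for a linear form in three logarithms, one of which is very small. We do not prove that only finitely many $q$ admit a non-trivial cycle when $m$ is unrestricted; see Section \ref{sec:open}.

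In what follows, $S=a_1+\dots+a_K$ is the sum of the exponents of a cycle. The height of a positive fraction $u/v$ in lowest terms is $h(u/v)=\log\max\{u,v\}$.

\section{Cycles of bounded length}\label{sec:length}

Multiplying the equations \eqref{eq:cycle} gives the well-known identity
\begin{equation}\label{eq:product}
	2^S=\prod_{i=1}^K\Bigl(q+\frac{r}{x_i}\Bigr).
\end{equation}
We record some of its consequences.

\begin{lem}\label{lem:basic}
Every cycle satisfies $q<2^{S/K}\leq q+r$. If $r=1$, then $K$ divides $S$ only for the trivial cycle. For given $q$, $r$ and $K$ there are only finitely many cycles.
\end{lem}
\begin{proof}
The inequalities follow from \eqref{eq:product}, and equality on the right means that every $x_i$ equals $1$. If $r=1$ and $K\mid S$, then the integer $2^{S/K}$ must be $q+1$, so the cycle is trivial. Finally, $q$, $r$ and $K$ bound $S$, and the exponents determine the cycle through
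\[
	(2^S-q^K)x_1=r\sum_{i=0}^{K-1}q^{K-1-i}\,2^{a_1+\dots+a_i}.\qedhere
\]
\end{proof}

For $r>1$ the case $K\mid S$ can contain infinite families of longer cycles. For example, if $r=9$ and $q=2^a-3$ with $a\geq 3$, then
\begin{equation}\label{eq:family}
	(1,\ 2^{a-1}+3,\ 2^a+3)
\end{equation}
is a cycle with exponents $(1,a-1,2a)$. We therefore concentrate on cycles with $K\nmid S$. For these the number $2^{S/K}$ is irrational, and we can use the following case of a theorem of Ridout \cite{Ridout}.

\begin{knownthm}[Ridout]\label{thm:ridout}
Let $\alpha$ be a real algebraic irrational number and let $\eps>0$. There is a constant $c(\alpha,\eps)>0$ such that
\[
	|d\,2^g\alpha-p|\geq c(\alpha,\eps)\,d^{-1}(d\,2^g)^{-\eps}
\]
for all integers $d\geq 1$, $g\geq 0$ and $p$.
\end{knownthm}

\begin{thm}\label{thm:length}
Let $r$ and $K$ be fixed. There are only finitely many pairs consisting of an odd $q\geq 3$ and a cycle of the $qx+r$ problem of length $K$ with $K\nmid S$.
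\end{thm}
\begin{proof}
Suppose that there is an infinite sequence of distinct such pairs. Then $q\to\infty$ by Lemma~\ref{lem:basic}. After passing to a subsequence, the residue of $S$ modulo $K$ is constant, so that $2^{S/K}=2^g\alpha$ with an integer $g\geq 0$ and a fixed algebraic irrational $\alpha\in(1,2)$. We may also assume that each quotient $\log x_i/\log q$ has a limit in $[0,\infty]$. Let $I$ be the set of indices for which the limit is $0$, and choose $\delta\in(0,1)$ smaller than all the other limits.

Taking $K$-th roots in \eqref{eq:product} we find
\[
	2^g\alpha=q+\frac rK\sum_{i=1}^K\frac1{x_i}+O(q^{-1})
	=q+\frac rK\sum_{i\in I}\frac1{x_i}+O(q^{-\delta}).
\]
Put $d=K\prod_{i\in I}x_i$, so that $d=q^{o(1)}$. Then $d\,2^g\alpha$ lies within $O(dq^{-\delta})$ of an integer. As $2^g\leq q+r$, Theorem \ref{thm:ridout} with $\eps=\delta/2$ gives $q^{\delta/2}=O(d^{2+\eps})$. This is false for large $q$.
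\end{proof}

\section{Cycles with few blocks}\label{sec:blocks}

Theorem \ref{thm:length} does not cover $m$-cycles, because these may contain arbitrarily long stretches of exponents equal to $1$. We will allow long stretches of any exponent. For $q=3$ such patterns were studied by Luca \cite{Luca}.

\begin{defi}
A cycle has \textit{at most $m$ blocks} if, after a cyclic shift, the sequence $(a_1,\ldots,a_K)$ can be cut into at most $m$ constant segments.
\end{defi}

An $m$-cycle has at most $2m$ blocks. The cycles in \eqref{eq:known} have the exponents
\[
	(1,4),\quad (1,1,5),\quad (1,3,3),\quad (3,12),\quad (6,9),
\]
so each of them has two blocks. Along a block the product \eqref{eq:product} telescopes, as in the case of $m$-cycles.

\begin{lem}\label{lem:blocks}
Suppose that a cycle with $K\nmid S$ is cut into $m$ blocks. Then
\begin{equation}\label{eq:short}
	\frac{2^S}{q^K}=\prod_{j=1}^{2m}\Bigl|1+\frac r{n_j}\Bigr|^{\eps_j},
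\end{equation}
where $\eps_j=\pm1$ and each $n_j\notin\{0,-r\}$ is an integer multiple of one of the numbers $q-2^{a_i}$.
\end{lem}
\begin{proof}
Consider a block of $k$ steps with exponent $a$, leading from $x$ to $x'$, and put $D=q-2^a\neq0$. By \eqref{eq:cycle}, each of its steps multiplies $Dx_i+r$ by $q/2^a$. Hence
\[
	Dx'+r=(q/2^a)^k(Dx+r).
\]
If $Dx+r=0$, then $qx+r=2^ax$, so $K=1$, contrary to $K\nmid S$. Thus both sides are non-zero, and
\[
	\frac{2^{ak}}{q^k}\cdot\frac{x'}{x}=\frac{1+r/(Dx)}{1+r/(Dx')}.
\]
In the product over all blocks the factors $x'/x$ cancel.
\end{proof}

One can apply the general lower bounds for linear forms in logarithms to \eqref{eq:short}. However, they involve the product of the heights, and they only bound $K$ by a power of $\log q$. To use Theorem~\ref{thm:length} we need a bound in which $q$ does not appear at all. Such a bound is the content of our main result.

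\begin{thm}\label{thm:main}
There is an effectively computable absolute constant $C$ such that every cycle of the $qx+r$ problem with at most $m$ blocks and $K\nmid S$ satisfies
\begin{equation}\label{eq:main}
	\log K\leq C\cdot 800^m\log(2r).
\end{equation}
For fixed $m$ and $r$ there are only finitely many pairs consisting of an odd $q\geq3$ and such a cycle.
\end{thm}

Together with Lemma \ref{lem:basic} this gives two corollaries.

\begin{cor}\label{cor:one}
For every $m$ there are only finitely many pairs consisting of an odd $q\geq3$ and a non-trivial cycle of the $qx+1$ problem with at most $m$ blocks. In particular, if $q$ is sufficiently large in terms of $m$, then there is no non-trivial $m$-cycle.
\end{cor}

\begin{cor}\label{cor:r}
Let $m$ and $r$ be fixed. With finitely many exceptions, every $q$ for which the $qx+r$ problem has a cycle with at most $m$ blocks is of the form $2^a-b$ with $1\leq b\leq r$.
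\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main step is Proposition \ref{prop:form} below. We state it after the results that its proof requires, prove it in Sections \ref{sec:easy} and \ref{sec:det}, and apply it to \eqref{eq:short} in Section \ref{sec:end}. In this section the constants $C_0,C_1,\ldots$ and all implied constants are positive, absolute and effectively computable.

\subsection{Auxiliary results}

We need two known bounds for linear forms in logarithms. The first is a special case of Matveev's theorem \cite{Matveev}.

\begin{knownthm}[Matveev]\label{thm:matveev}
For $i=1,2,3$ let $\alpha_i$ be a positive rational number and $b_i$ an integer, and let $A_i\geq\max\{1,h(\alpha_i)\}$ and $B\geq\max\{3,|b_i|\}$. If $\Lambda=\sum_i b_i\log\alpha_i$ is non-zero, then
\[
	\log|\Lambda|>-C_1A_1A_2A_3\log B.
\]
\end{knownthm}

The second expresses Shorey's observation \cite{Shorey} that much more is true when all the numbers are close to $1$. It follows from \cite[Theorem 2]{Laurent}, which refines \cite{LMN}, on taking $\mu=1$, $\varrho=E$ and $a_1=a_2=3A$ there.

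\begin{knownthm}[Laurent, Mignotte and Nesterenko]\label{thm:lmn}
Let $E\geq e$ and $A\geq\log E$. For $i=1,2$ let $\alpha_i$ be a positive rational number and $b_i$ an integer with
\[
	h(\alpha_i)\leq A,\qquad E|\log\alpha_i|\leq A,\qquad |b_i|\leq E.
\]
If $\Lambda=b_1\log\alpha_1+b_2\log\alpha_2$ is non-zero, then $\log|\Lambda|>-C_2A^2/\log E$.
\end{knownthm}

The cited theorem assumes that $\alpha_1$ and $\alpha_2$ are multiplicatively independent. If they are not, then both are powers of one rational number $\alpha>1$ with $h(\alpha)\leq A$, and the bound follows from $|\Lambda|\geq\log\alpha\geq e^{-A}$.

We also use Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon}, without multiplicities, for the group $G=\C\times\C\times\C^*$. For $\Sigma\subset G$ we write $\Sigma(3)$ for the set of all sums, taken in $G$, of three elements of~$\Sigma$.

\begin{knownthm}[Philippon]\label{thm:zero}
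Let $\Sigma\subset G$ be a finite set containing the neutral element. Suppose that a non-zero polynomial with partial degrees at most $D_1,D_2,D_3\geq1$ vanishes on $\Sigma(3)$. Then there is a subgroup $G'=V\times W\neq G$, where $V$ is a linear subspace of $\C^2$ and $W$ is $\{1\}$ or $\C^*$, with the following property. If $I\subset\{1,2,3\}$ indexes $\dim G'$ coordinates that are algebraically independent on $G'$, then $\Sigma$ meets at most $C_3\prod_{i\notin I}D_i$ cosets of $G'$.
\end{knownthm}

In our linear forms only one of the three numbers is close to $1$. Theorem \ref{thm:matveev} would give a bound that is quadratic in $\log q$, whereas the following bound is linear.

\begin{prop}\label{prop:form}
There is a constant $C_0\geq3$ with the following property. Let $q\geq3$ be odd, let $S$ and $K$ be positive integers, and let $\gamma$ be a positive rational number with
\[
	\Lambda=S\log2-K\log q-\log\gamma\neq0.
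\]
Let $P\geq\max\{C_0,\log K\}$ be an integer with $h(\gamma)\leq P\log q$. Suppose that $\log q\leq P^5$ or $|\log\gamma|\leq q^{-1/3}$. Then
\[
	\log|\Lambda|>-P^{27}\log q.
\]
\end{prop}

To prove it we assume that
\begin{equation}\label{eq:assume}
	\log|\Lambda|\leq-P^{27}\log q
\end{equation}
and derive a contradiction when $C_0$, and hence $P$, is large enough. Let $d$ be the denominator of $S/K$ in lowest terms.

\subsection{The multiplier or the denominator is small}\label{sec:easy}
Here the known bounds suffice.

\case{Case 1: $\log q\leq P^5$.} We have $S\log2\leq(K+P)\log q+1$, so $\log\max\{3,S,K\}=O(P)$. Theorem~\ref{thm:matveev} gives
\[
	-\log|\Lambda|=O\bigl(P^2(\log q)^2\bigr)=O(P^7\log q),
\]
which contradicts \eqref{eq:assume}.

\medskip

For the rest of the proof of the proposition we may therefore assume that
\begin{equation}\label{eq:large}
	\log q>P^5\quad\text{and}\quad|\log\gamma|\leq q^{-1/3}.
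\end{equation}

\case{Case 2: $d\leq P^{13}$.} The number $\alpha=2^{Sd/K}q^{-d}$ is rational, and
\[
	\Lambda=\frac Kd\log\alpha-\log\gamma.
\]
Thus $|\log\alpha|\leq2q^{-1/3}$ and $h(\alpha)\leq d\log q+1$. Since $K\leq e^P\leq q^{1/4}$, Theorem \ref{thm:lmn} applies with $E=q^{1/4}$ and $A=2P^{13}\log q$. It gives $\log|\Lambda|>-16C_2P^{26}\log q$, again contradicting \eqref{eq:assume}.

\subsection{The multiplier and the denominator are both large}\label{sec:det}

Now suppose that \eqref{eq:large} holds and that $d>P^{13}$. We use Schneider's method with Laurent's interpolation determinants, set up for three logarithms as in \cite{MignotteVoutier}. The point is to give the two additive variables very different degrees and radii. Put
\[
	H=\lceil\log q\rceil,\qquad L=P^4,\qquad R=P^{13},\qquad T=LR=P^{17},\qquad N=T^2HL.
\]
Write $S/K=g+\omega$ with $g\in\Z$ and $0\leq\omega<1$. Then $0\leq g\leq2H$. Let $\xi=q/2^g$. We define a homomorphism $\Z^3\to G$, $(a,b,c)\mapsto(u,v,w)$, by
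\[
	u=a+b\omega,\qquad v=c-\frac bK,\qquad w=2^a\xi^b\gamma^c.
\]
Since $\log\xi=\omega\log2-(\log\gamma+\Lambda)/K$, we have
\begin{equation}\label{eq:w}
	w=2^u\gamma^ve^{-b\Lambda/K}.
\end{equation}
Let $\Sigma$ be the image of the box $0\leq a<RH$, $0\leq b,c<R$. Because $K\geq d>R$, on this box $u$ determines $(a,b)$ and $v$ determines $(b,c)$. Also, $2$ and $\xi$ are multiplicatively independent, as $q$ is odd and larger than $1$.

\case{Step 1: A non-zero determinant.} We claim that no non-zero polynomial with partial degrees at most
\[
	D_1=TH=P^{17}H,\qquad D_2=T=P^{17},\qquad D_3=L=P^4
\]
vanishes on $\Sigma(3)$. Otherwise, let $G'=V\times W$ be given by Theorem \ref{thm:zero}, and let $\nu$ be the number of its cosets that meet $\Sigma$. There are four possibilities.
\begin{itemize}
\item $V=0$. Then $\nu\leq C_3D_1D_2D_3=C_3P^{38}H$. But $(u,v)$ takes $R^3H=P^{39}H$ values on $\Sigma$.
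\item $V\neq0$ and $W=\{1\}$. Then $\nu\leq C_3D_1D_3=C_3P^{21}H$. But $w$ takes at least $R^2H=P^{26}H$ values on $\Sigma$.
\item $V$ is the line $u=0$ and $W=\C^*$. Then $\nu\leq C_3D_1=C_3P^{17}H$. But $u$ takes $P^{26}H$ values on~$\Sigma$.
\item $V$ is another line and $W=\C^*$. Then $u$ and $w$ are independent on $G'$, so $\nu\leq C_3D_2=C_3P^{17}$. If $V$ is the line $v=0$, then $\nu=R^2=P^{26}$. If it is not, then the points with $b=c=0$ lie in distinct cosets, so $\nu\geq RH>P^{18}$.
\end{itemize}
Each possibility is absurd for $P>C_3$, which proves the claim.

Consequently the $N$ functions
\[
	\binom{u}{t_1}v^{t_2}w^s\qquad(0\leq t_1<TH,\quad 0\leq t_2<T,\quad 0\leq s<L)
\]
are linearly independent on $\Sigma(3)$. We choose $N$ points of $\Sigma(3)$ at which the matrix $\mathcal M$ of their values is non-singular. Its rows correspond to the functions and its columns to the points. Each point comes from a triple with $0\leq a<3RH$ and $0\leq b,c<3R$, so that
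\begin{equation}\label{eq:points}
	|u|\leq6RH,\qquad|v|\leq6R.
\end{equation}

\case{Step 2: The lower bound.} If $Ku\in\Z$, then $K^{2t}\binom ut\in\Z$. Indeed, $\binom ut$ is $p$-integral for every prime $p\nmid K$, while a prime $p\mid K$ divides $t!$ at most $t$ times. Hence, if $\gamma_*$ is the denominator of $\gamma$, all entries of $\mathcal M$ become integers after multiplication by
\[
	K^{2TH+T}(2^g\gamma_*)^{3RL}.
\]
The logarithm of this number is $O(PTH)$, since $\log K\leq P$, $g\leq2H$, $\log\gamma_*\leq PH$ and $RL=T$. Therefore
\begin{equation}\label{eq:lower}
	\frac1N\log|\det\mathcal M|\geq-C_4PTH.
\end{equation}

\case{Step 3: The upper bound.} To the row with index $(t_1,t_2,s)$ we attach the entire function
\[
	f(u,v)=\binom u{t_1}v^{t_2}\,2^{su}\gamma^{sv}=\sum_{i,j\geq0}f_{ij}u^iv^j.
\]
On the polydisc $|u|\leq6eRH$, $|v|\leq6Re^{H/4}$ we have
\[
	\Bigl|\binom u{t_1}\Bigr|\leq2^{|u|+t_1+1},\qquad|v|^{t_2}\leq e^{TH},\qquad|su|\leq6eTH,\qquad
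	|sv\log\gamma|\leq6Te^{H/4}q^{-1/3}\leq1.
\]
The second and the fourth estimate use \eqref{eq:large}. So $|f|\leq M:=e^{C_5TH}$ on the polydisc. By Cauchy's inequalities, the points \eqref{eq:points} satisfy
\begin{equation}\label{eq:cauchy}
	|f_{ij}u^iv^j|\leq Me^{-(i+jH/4)}.
\end{equation}

Put $U=P^2TH/5$, and let $f^*$ be the sum of the terms $f_{ij}u^iv^j$ with $i+jH/4<U$. By \eqref{eq:cauchy}, at our points we have $f^*=O(M)$ and $f-f^*=O(Me^{-U/2})$. By \eqref{eq:w}, the entries of $\mathcal M$ are the numbers $f(u,v)e^{-sb\Lambda/K}$, and \eqref{eq:assume} gives $|sb\Lambda/K|\leq3T|\Lambda|\leq e^{-U}$. We can therefore write
\[
	\mathcal M=\mathcal A+\mathcal B,
\]
where the entries of $\mathcal A$ are the values $f^*(u,v)=O(M)$ and the entries of $\mathcal B$ are $O(Me^{-U/2})$.

The rank of $\mathcal A$ is at most the number of pairs $(i,j)$ with $i+jH/4<U$. This number is at most
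\[
	(U+1)\Bigl(\frac{4U}H+1\Bigr)\leq\frac{10U^2}H=\frac25N.
\]
Expanding $\det(\mathcal A+\mathcal B)$ by linearity in the rows, we obtain $2^N$ determinants. Each non-zero one takes at least $N/2$ of its rows from $\mathcal B$. Thus $|\det\mathcal M|\leq2^NN!\,(C_6M)^Ne^{-UN/4}$. Since $\log N=O(TH)$, we arrive at
\[
	\frac1N\log|\det\mathcal M|\leq C_7TH-\frac{P^2TH}{20}.
\]
For large $P$ this is incompatible with \eqref{eq:lower}. Proposition \ref{prop:form} is proved.

\subsection{Bounding the length of the cycle}\label{sec:end}

Take a cycle with $K\nmid S$. As the right-hand side of \eqref{eq:main} increases with $m$, we may assume that it is cut into exactly $m$ blocks. We order the factors in \eqref{eq:short} so that $|n_1|\leq\dots\leq|n_{2m}|$ and bound them one after another, in the manner of Stewart \cite{Stewart}. For $0\leq j\leq2m$ put
\[
	\gamma_j=\prod_{i=1}^j\Bigl|1+\frac r{n_i}\Bigr|^{\eps_i},\qquad
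	\Lambda_j=S\log2-K\log q-\log\gamma_j.
\]
Then $\gamma_0=1$ and $\Lambda_{2m}=0$. Let $J$ be the least index with $\Lambda_J=0$, and set
\[
	P_0=\bigl\lceil\max\{C_0,\,5mr,\,\log K\}\bigr\rceil,\qquad P_{j+1}=P_j^{28}.
\]

We first check that
\begin{equation}\label{eq:alternative}
	\log q\leq P_0^5\qquad\text{or}\qquad|\log\gamma_j|\leq q^{-1/3}\ \text{ for all }j.
\end{equation}
Suppose that $\log q>P_0^5$. If $|q-2^a|<q^{1/2}$ for some integer $a$, then Lemma \ref{lem:basic} gives
\[
	|S-aK|\log2\leq K\Bigl(\frac rq+2q^{-1/2}\Bigr)\leq3e^{P_0}q^{-1/2}<\log2.
\]
This forces $S=aK$, which is excluded. Hence $|n_i|\geq q^{1/2}\geq2r$ for all $i$, by Lemma \ref{lem:blocks}. Using $|\log(1+t)|\leq2|t|$ for $|t|\leq1/2$, we get $|\log\gamma_j|\leq4mrq^{-1/2}\leq q^{-1/3}$. This proves \eqref{eq:alternative}.

Next we show by induction that
\begin{equation}\label{eq:induction}
	h(\gamma_j)\leq P_j\log q\qquad(0\leq j\leq J).
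\end{equation}
For $j=0$ this is clear. Suppose that it holds for some $j<J$. Then $\Lambda_j\neq0$, and by \eqref{eq:alternative} we may apply Proposition \ref{prop:form} with $\gamma=\gamma_j$ and $P=P_j$. It yields $\log|\Lambda_j|>-P_j^{27}\log q$. On the other hand, either $|n_{j+1}|<2r$, or \eqref{eq:short} shows that
\[
	|\Lambda_j|=\Bigl|\sum_{i>j}\eps_i\log\Bigl(1+\frac r{n_i}\Bigr)\Bigr|\leq\frac{4mr}{|n_{j+1}|}.
\]
In both cases $|n_{j+1}|+r\leq5mr\exp(P_j^{27}\log q)$. Therefore
\[
	h(\gamma_{j+1})\leq h(\gamma_j)+\log(|n_{j+1}|+r)\leq P_j\log q+\log(5mr)+P_j^{27}\log q\leq P_{j+1}\log q,
\]
and \eqref{eq:induction} follows.

Finally, $\gamma_J=2^S/q^K$ has height at least $K\log q$. When we compare this with \eqref{eq:induction}, the factor $\log q$ cancels and we are left with $K\leq P_J\leq P_{2m}$, that is,
\[
	\log K\leq784^m\log P_0.
\]
If $\log K\leq\max\{C_0,5mr\}$, this gives $\log K=O(784^m\log(2mr))$. Otherwise it gives $\log K\leq784^m\log(1+\log K)$, and so $\log K=O(m\cdot784^m)$. Either way \eqref{eq:main} holds.

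Thus, for fixed $m$ and $r$, only finitely many lengths $K$ are possible. Applying Theorem \ref{thm:length} to each of them completes the proof of Theorem \ref{thm:main}. \qed

\section{Further open problems}\label{sec:open}

The only ineffective ingredient above is Theorem \ref{thm:ridout}. Because of it we cannot list the cycles in Corollary \ref{cor:one}, even for $m=2$.

\begin{problem}
Decide whether the five cycles in \eqref{eq:known} are, up to cyclic shifts, the only non-trivial cycles with two blocks in the $qx+1$ problems.
\end{problem}

Our argument gives no information once the number of blocks is allowed to grow freely with $q$.

\begin{question}
Are there only finitely many odd $q$ for which the $qx+1$ problem has a non-trivial cycle?
\end{question}

For $r>1$ we have set aside the cycles with $K\mid S$, and \eqref{eq:family} shows that they can form infinite families.

\begin{question}
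Let $m$ and $r$ be fixed. Is the length of the cycles with at most $m$ blocks and $K\mid S$ bounded independently of $q$? Do all but finitely many of them belong to finitely many families whose entries are polynomials in $2^{S/K}$?
\end{question}

\end{document}
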